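# Sharp tree-width bounds in general tangle duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The General Duality Theorem of Diestel and Oum says that a finite separation system $S$ has either a consistent orientation avoiding a given family $\mathcal F$, or a cusped $S$-graph over $\mathcal F$. It does not say how far this graph is from a tree. We show that its tree-width can be taken to be at most $d$ whenever $S$ has no $d+1$ pairwise crossing proper separations. For every $S$, some $\mathcal F$ attains this bound. At the cost of adding 1, crossings that $\mathcal F$ resolves by the profile axiom need not be counted, and this too is sharp. In particular, the non-existence of a $k$-block or $k$-profile always has a witness of tree-width at most 2 over the original forbidden sets. The proofs rest on an exact duality theorem for each value of the tree-width.

## 1. Setting

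### Separations

A *separation system* is a finite poset with an order-reversing involution $s\mapsto s^*$. A *subsystem* is a subset closed under $^*$. A *universe* is a separation system that is a lattice. The main example is the universe of separations $(A,B)$ of a set or graph, where $(A,B)^*=(B,A)$, and $(A,B)\le(C,D)$ means $A\subseteq C$ and $B\supseteq D$.

Throughout, $S$ is a separation system with $s\ne s^*$ for all $s\in S$, and $U$ is any universe containing $S$ as a subsystem. Elements of $U\setminus S$ may satisfy $u=u^*$. Such a $U$ always exists: map $s$ to $(\{r:r\le s\},\{r:r\le s^*\})$ in the lattice of all pairs of subsets of $S$, ordered as above. We write $R+u$ for $R\cup\{u\}$, and ${\downarrow}R$ for the set of elements of $U$ that lie below some element of $R$.

An element $u$ is *small* if $u\le u^*$, and *proper* if neither $u$ nor $u^*$ is small. Everything below a small element is small. Elements $a,b$ are *nested* if $a$ is comparable with $b$ or $b^*$; otherwise they *cross*. Let $\operatorname{cr}(S)$ be the largest number of pairwise crossing proper elements of $S$.

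A set $R\subseteq U$ is *consistent* if there are no $a,b\in R$, possibly equal, with $a^*\le b$. This is the notion used in [1]. Later papers call such orientations consistent and regular. An *orientation* of $S$ is a subset containing exactly one of $s,s^*$ for each $s\in S$. It is consistent if and only if it is down-closed in $S$. If $R$ is consistent, then so is ${\downarrow}R$, and

$$R+u^*\text{ is inconsistent}\iff u\in{\downarrow}R\ \text{ or }\ u\text{ is small}. \tag{1}$$

For $\mathcal F\subseteq 2^S$, an *$\mathcal F$-tangle* is a consistent orientation of $S$ with no subset in $\mathcal F$. We always assume that $\mathcal F$ is *normalised*: $\emptyset\notin\mathcal F$, and $\{s^*\}\in\mathcal F$ for every small $s\in S$. Adding these singletons does not change the tangles. The prescribed set $S^-$ of [1] is also encoded by singletons. Section 7 translates back to the conventions of [1].

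### Witnesses

An *$S$-graph over $\mathcal F$* is a finite connected bipartite graph $H$ with at least one edge, with vertex classes $N$ (the *nodes*) and $M$, and with labels $\alpha:E(H)\to S$ such that:

* for each node $n$, the set of labels at $n$ belongs to $\mathcal F$;
* the edges at each $m\in M$ are partitioned into non-empty classes $E'(m)$ and $E''(m)$, and $\alpha(e')\le\alpha(e'')^*$ for all $e'\in E'(m)$ and $e''\in E''(m)$.

Our $\alpha(mn)$ is the $\alpha(m,n)$ of [1]. We allow parallel edges, since the amalgamations in [1] create them.

A cycle *traverses* $m$ if it has an edge in each class at $m$. The $S$-graph is *cusped* if no cycle traverses all its vertices in $M$, and every edge at a node of degree 1 is alone in its class.

*Fragments* are defined recursively.

1. For $\sigma\in\mathcal F$, a single node with one *loose end* (half-edge) labelled $s$ for each $s\in\sigma$ is a fragment.
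2. Let $L',L''$ be non-empty sets of loose ends of disjoint fragments $H',H''$, with $\alpha(e')\le\alpha(e'')^*$ for all $e'\in L'$ and $e''\in L''$. Attaching $L'\cup L''$ to a new vertex $m\in M$, with classes $L'$ and $L''$, gives a fragment. We call this *amalgamating* $L'$ with $L''$.

A fragment without loose ends is a *constructible $S$-graph*.

Constructible $S$-graphs are cusped. Indeed, a new vertex $m$ separates $H'$ from $H''$, so no new cycle traverses it. Moreover, fragments are connected, so a node whose only half-edge is still loose is an entire fragment. Its edge therefore ends up alone in its class.

## 2. Known and new results

### Previous work

Diestel and Oum [1, Theorem 6.1] proved that there is no $\mathcal F$-tangle if and only if there is a cusped $S$-graph over $\mathcal F$, and that this graph can be built by amalgamations. They showed that trees do not always suffice. Their recursion has depth up to $|S|/2$, and they give no bound on the width of the result.

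The main later advances are the following.

* If $\mathcal F$ is a standard family of stars and $S$ is $\mathcal F$-separable, the witness can be a tree [2].
* Call $S$ *submodular* if it contains $a\vee b$ or $a\wedge b$ for all $a,b\in S$. Let $\mathcal P_S$ be the family of *profile triples* $\{a,b,(a\vee b)^*\}\subseteq S$. For submodular $S$ and $\mathcal F\supseteq\mathcal P_S$, Diestel, Eberenz and Erde [3] obtain a tree; see [4] for the removal of their separability assumption. This covers blocks and profiles. The tree is not over $\mathcal F$, however, but over a family obtained from $\mathcal F$ by uncrossing and closing under shifts.
* For standard and "rich" $\mathcal F$, von Bergen and Diestel [5] obtain a binary decision tree all of whose branches contain a forbidden set. For families of stars they convert it into an $S$-tree. In general their hypotheses do not bound the tree-width of $S$-graphs: they hold for the pair $(T,\mathcal F_T)$ in Section 6.1, which requires arbitrarily large tree-width.

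We keep $\mathcal F$ unchanged, and assume neither that it consists of stars nor that it is rich. To my knowledge, the following are the first sharp tree-width bounds in this generality.

### New results

**Theorem A.** *Let $d\ge1$ and $\operatorname{cr}(S)\le d$. For every $\mathcal F$, exactly one of the following holds:*

1. *$S$ has an $\mathcal F$-tangle;*
2. *there is a constructible, and hence cusped, $S$-graph over $\mathcal F$ of tree-width at most $d$.*

*For every $S$ with $\operatorname{cr}(S)=d$ there is an $\mathcal F$ without tangles over which every cusped $S$-graph has tree-width at least $d$.*

The low-order separations of a graph can include many that cross pairwise. The next theorem discounts the crossings that $\mathcal F$ controls.

Call $a,b\in S$ *joinable* if $a\vee b\in S$ and $\{a,b,(a\vee b)^*\}\in\mathcal F$. An *order function* is a map $f:U\to\mathbb R$ with

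$$f(u)=f(u^*)\quad\text{and}\quad f(u\vee v)+f(u\wedge v)\le f(u)+f(v).$$

Given $f$, a crossing pair $r,s\in S$ is *resolved* if all $a\in\{r,r^*\}$ and $b\in\{s,s^*\}$ with $f(a\vee b)\le\max\{f(a),f(b)\}$ are joinable.

Without reference to an order function, call a subsystem $T\subseteq S$ *$\mathcal F$-submodular* if, for all crossing $a,b\in T$, at least one of the pairs $a,b$ and $a^*,b^*$ is joinable and has its join in $T$.

**Theorem B.** *Let $d\ge1$, and suppose that (a) or (b) holds.*

*(a) For some order function, $S$ has no $d+1$ proper elements every two of which form an unresolved crossing pair.*

*(b) $S$ is a union of $d$ $\mathcal F$-submodular subsystems.*

*Then $S$ has either an $\mathcal F$-tangle or a constructible $S$-graph over $\mathcal F$ of tree-width at most $d+1$, but not both. For every $d$, and under either hypothesis, the bound $d+1$ is best possible.*

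For a graph $G=(V,E)$ and $1\le k\le|V|$, let $S_k$ consist of its separations $(A,B)$ with $|A\cap B|<k$. Put

$$\mathcal B_k=\Big\{\sigma\subseteq S_k:\Big|\bigcap_{(A,B)\in\sigma}B\Big|<k\Big\},\qquad \mathcal P_k=\mathcal P_{S_k}\cup\big\{\{(V,A)\}:|A|<k\big\}.$$

Then $\mathcal P_k\subseteq\mathcal B_k$. The $k$-blocks of $G$ correspond to the $\mathcal B_k$-tangles, and its $k$-profiles are the $\mathcal P_k$-tangles [1, Section 7].

**Corollary C.** *If $S$ is submodular and $\mathcal F\supseteq\mathcal P_S$, then $S$ has no $\mathcal F$-tangle if and only if there is a constructible $S$-graph over $\mathcal F$ of tree-width at most 2. In particular, this holds for $k$-blocks with $\mathcal F=\mathcal B_k$ and for $k$-profiles with $\mathcal F=\mathcal P_k$. In both cases the bound 2 is best possible.*

So the witnesses for blocks and profiles can be chosen without a $K_4$ minor, and hence planar, for all $G$ and $k$.

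Both theorems are proved through an exact characterisation of the least tree-width of a witness. A *local $\mathcal F$-tangle of order $w$* is a non-empty family $\mathcal K$ of consistent subsets of $U$, each of size at most $w+1$, such that:

* **(L1)** $\mathcal K$ is closed under taking subsets;
* **(L2)** if $R\in\mathcal K$, $|R|\le w$, and $u\in U$ satisfies $u\ne u^*$, then $R+u\in\mathcal K$ or $R+u^*\in\mathcal K$;
* **(L3)** if $R\in\mathcal K$, $|R|\le w$ and $\sigma\in\mathcal F$, then $R+s^*\in\mathcal K$ for some $s\in\sigma$.

**Theorem D.** *For every $w\ge1$ the following are equivalent:*

1. *there is a local $\mathcal F$-tangle of order $w$;*
2. *there is no cusped $S$-graph over $\mathcal F$ of tree-width at most $w$;*
3. *there is no constructible $S$-graph over $\mathcal F$ of tree-width at most $w$.*

The idea behind Theorem D comes from the pebble-game characterisations of bounded tree-width in constraint satisfaction [7] and of resolution width [8, 9]. Our version allows forbidden sets of any size, respects the order on $S$, and produces cusped graphs with no loss in width.

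## 3. Proof of Theorem D

The following is a form of [1, Lemma 5.1].

**Lemma 1.** *Choose an edge $e_n$ at every node $n$ of a cusped $S$-graph. Then some $m\in M$ has chosen edges in both its classes.*

*Proof.* Suppose not. At each $m\in M$ pick an edge $e_m$ from a class containing no chosen edge. Walk through the graph, always leaving a vertex $v$ along $e_v$, until a vertex repeats. No $e_m$ is a chosen edge, so the closed part of this walk is a cycle, possibly of length two. It enters each of its vertices in $M$ along a chosen edge and leaves through the other class. This is impossible in a cusped graph. ∎

It follows that **an $\mathcal F$-tangle $O$ and a cusped $S$-graph over $\mathcal F$ cannot coexist.** Otherwise, choose at each node an edge whose label is not in $O$. Lemma 1 gives edges $e',e''$ with $\alpha(e')^*,\alpha(e'')^*\in O$ and $\alpha(e')\le\alpha(e'')^*$, contrary to consistency.

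### 1 implies 2

Let $\mathcal K$ be a local tangle of order $w$, and suppose that $H$ is a cusped $S$-graph over $\mathcal F$ of tree-width at most $w$. Take a chordal supergraph $H^+$ of $H$ on the same vertices with clique number at most $w+1$. Order the vertices so that the earlier $H^+$-neighbours of each vertex form a clique.

For $m\in M$, let $u_m\in U$ be the join of the labels in $E'(m)$. The labels in $E'(m)$ lie below $u_m$, and those in $E''(m)$ lie below $u_m^*$.

We process the vertices in order and define a partial map $\varphi$ into $U$. We maintain that, for every clique $C$ of processed vertices, the set $\varphi(C)$ of defined values belongs to $\mathcal K$. Let $v$ be the next vertex and $C$ its set of earlier neighbours, so that $|C|\le w$.

* If $v=n\in N$, use (L3) to choose an edge $e_n$ at $n$ with $\varphi(C)+\alpha(e_n)^*\in\mathcal K$. Put $\varphi(n)=\alpha(e_n)^*$.
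* If $v=m\in M$ and $u_m\ne u_m^*$, use (L2) to choose $\varphi(m)\in\{u_m,u_m^*\}$ with $\varphi(C)+\varphi(m)\in\mathcal K$.
* Otherwise leave $\varphi(v)$ undefined.

Every new clique lies in $C+v$, so the invariant persists by (L1).

Lemma 1 gives $m,n',n''$ with $e_{n'}\in E'(m)$ and $e_{n''}\in E''(m)$. Thus $\varphi(n')^*\le u_m$ and $\varphi(n'')^*\le u_m^*$. If $\varphi(m)$ is defined, then one of $\varphi(\{n',m\})$ and $\varphi(\{n'',m\})$ is inconsistent. If not, then $\varphi(n')^*\le u_m=u_m^*\le\varphi(n')$, so $\{\varphi(n')\}$ is inconsistent. Both cases contradict the invariant.

### 2 implies 3

Constructible $S$-graphs are cusped.

### 3 implies 1

We use the standard fact that tree-width at most $w$ is preserved by taking minors and by gluing graphs along cliques.

For $R\subseteq U$, an *$R$-fragment* is a fragment in which each loose end $e$ is assigned to some $r\in R$ with $\alpha(e)\le r$. Its *closure* is obtained by adding a complete graph on $R$ and attaching each loose end to its assigned vertex. Call $R$ *refutable* if $|R|\le w$ and some $R$-fragment has a closure of tree-width at most $w$. We first note that

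$$Q\text{ refutable},\quad Q\subseteq{\downarrow}R,\quad |R|\le w\quad\Longrightarrow\quad R\text{ refutable}. \tag{2}$$

To see this, choose $\pi:Q\to R$ with $q\le\pi(q)$ for all $q$, and reassign the loose ends using $\pi$. The new closure arises from the old by contracting the fibres of $\pi$ within the clique $Q$, and then gluing on the clique $R$.

Let $\mathcal K$ consist of all consistent subsets of $U$ of size at most $w+1$ that have no refutable subset. Statement 3 says that $\emptyset$ is not refutable, so $\emptyset\in\mathcal K$. Clearly (L1) holds.

Fix $R\in\mathcal K$ with $|R|\le w$. Suppose that a set $Q\subseteq R+x$ is refutable, witnessed by a fragment $H$. Then

$$x\notin R,\text{ and some loose end of }H\text{ is assigned to }x, \tag{3}$$

since otherwise a subset of $R$ would be refutable.

**Verification of (L2).** Let $u\neq u^*$, and suppose that neither $R+u$ nor $R+u^*$ lies in $\mathcal K$.

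At least one of these sets is consistent. If not, then by (1) each of $u,u^*$ is small or lies in ${\downarrow}R$. They are not both small, since $u\ne u^*$. So one lies in ${\downarrow}R$. The other then does too, because if it is small it lies below the first. This contradicts the consistency of ${\downarrow}R$.

Say $R+u$ is consistent. It then has a refutable subset $Q'$. By (2) we have $u\notin{\downarrow}R$. The set $R+u^*$ also has a refutable subset $Q''$. This is clear if it is consistent. Otherwise $u$ is small by (1), and $Q''=(Q'\setminus\{u\})+u^*$ is refutable by (2).

Take disjoint witnesses $H',H''$ for $Q',Q''$. By (3), we can amalgamate the loose ends of $H'$ assigned to $u$ with those of $H''$ assigned to $u^*$, at a new vertex $m$. The result is an $R$-fragment.

Its closure is a subgraph of the graph obtained from the clique $R+m$ by gluing on the two old closures along $Q'$ and $Q''$, with $m$ in place of $u$ and $u^*$, respectively. That graph has tree-width at most $w$. So $R$ is refutable, a contradiction.

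**Verification of (L3).** Let $\sigma\in\mathcal F$, and suppose that $R+s^*\notin\mathcal K$ for all $s\in\sigma$.

For each $s\in\sigma\setminus{\downarrow}R$ there is a refutable $Q_s\subseteq R+s^*$. If $s$ is small, take $Q_s=\{s^*\}$, witnessed by a single node since $\{s^*\}\in\mathcal F$. Otherwise $R+s^*$ is consistent by (1), and $Q_s$ exists by the definition of $\mathcal K$. Take disjoint witnesses $H_s$ for these sets.

Start with a new node $n$ whose loose ends are labelled by $\sigma$. Assign each end labelled $s\in{\downarrow}R$ to an element of $R$ above $s$. For each remaining $s$ in turn, amalgamate the end of $n$ labelled $s$ with the ends of $H_s$ assigned to $s^*$, at a new vertex $m_s$. This is possible by (3), and it gives an $R$-fragment.

Its closure is a subgraph of the following graph. Begin with the clique $R+n$. For each $s\in\sigma\setminus{\downarrow}R$, glue on the clique $(Q_s\setminus\{s^*\})\cup\{n,m_s\}$. Then glue on the closure of $H_s$ along $Q_s$, with $m_s$ in place of $s^*$. All these cliques have at most $w+1$ vertices, so the tree-width is at most $w$. Again $R$ is refutable, a contradiction. ∎

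## 4. The upper bound in Theorem A

By Theorem D and the remark after Lemma 1, the dichotomies in Theorems A and B follow once we show that a local tangle of order $d$, respectively $d+1$, yields a tangle.

Every subsystem $T\subseteq S$ has a consistent orientation. Indeed, the function

$$\delta(t)=|\{r\in T:r\le t\}|-|\{r\in T:r\le t^*\}|$$

is strictly increasing and satisfies $\delta(t^*)=-\delta(t)$. The elements with $\delta<0$, together with one element of each inverse pair with $\delta=0$, form a down-closed orientation.

The next lemma uses an observation familiar from Sageev's cube complexes [10]: the maximal separations on which one consistent orientation differs from another cross pairwise.

**Lemma 2.** *Let $\mathcal K$ be a local tangle, let $T\subseteq S$ be a subsystem with $\operatorname{cr}(T)\le d$, and let $O_0$ be a consistent orientation of $T$. Then there is an $R\in\mathcal K$ with $|R|\le d$ such that every $t\in T\setminus O_0$ with $R+t\in\mathcal K$ lies in ${\downarrow}R$.*

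*Proof.* Among the sets $R\in\mathcal K$ with $R\subseteq T\setminus O_0$ and $|R|\le d$, choose one with ${\downarrow}R$ maximal. Let $t\in T\setminus O_0$ satisfy $R+t\in\mathcal K$, and let $R'\in\mathcal K$ be the set of maximal elements of $R+t$.

Consider $a,b\in R'$, possibly equal. Consistency gives $b^*\not\le a$. Also $a\not\le b^*$, because $b^*\in O_0$, $a\notin O_0$, and $O_0$ is down-closed. As $R'$ is an antichain, its elements are therefore proper and cross pairwise. So $|R'|\le d$.

Since ${\downarrow}R'\supseteq{\downarrow}R$, maximality gives ${\downarrow}R'={\downarrow}R$. Hence $t\in{\downarrow}R$. ∎

Now let $\operatorname{cr}(S)\le d$, and let $\mathcal K$ be a local tangle of order $d$. Apply Lemma 2 with $T=S$ and any consistent orientation $O_0$, and put

$$O=(S\cap{\downarrow}R)\ \cup\ \{s\in O_0:s^*\notin{\downarrow}R\}.$$

Since ${\downarrow}R$ is consistent, $O$ is an orientation of $S$. Both sets in the union are down-closed in $S$, so $O$ is consistent.

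Suppose that $\sigma\subseteq O$ for some $\sigma\in\mathcal F$. By (L3) there is an $s\in\sigma$ with $R+s^*\in\mathcal K$. By (1) we have $s\notin{\downarrow}R$. As $s\in O$, it follows that $s\in O_0$ and $s^*\notin{\downarrow}R$. Then $t=s^*$ contradicts Lemma 2. So $O$ is an $\mathcal F$-tangle. ∎

## 5. The upper bound in Theorem B

Fix a local tangle $\mathcal K$ of order $d+1$. A *cell* is a set $R\in\mathcal K$ with $|R|\le d$. An element $s\in S$ *splits* $R$ if both $R+s$ and $R+s^*$ lie in $\mathcal K$. The cell $R$ *forces* $s$ if $R+s^*\notin\mathcal K$. If $s$ does not split $R$, then by (L2) the cell forces exactly one of $s,s^*$.

**Lemma 3.** *If some cell $R$ is split by no element of $S$, then $S$ has an $\mathcal F$-tangle.*

*Proof.* The set $O=\{s\in S:R+s\in\mathcal K\}$ is an orientation of $S$, and it avoids $\mathcal F$ by (L3). Let $a\le b\in O$ with $a\in S$, and apply (L2) to $R+b$ and $a$. The set $R+b+a^*$ is inconsistent, so $R+b+a\in\mathcal K$. Hence $a\in O$, and $O$ is down-closed. ∎

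**Lemma 4.** *Suppose that a cell $R$ forces $a$ and is split by $b$. If $a,b$ are joinable, then $c=a\vee b$ splits $R$.*

*Proof.* Apply (L3) to $R+b$ and $\{a,b,c^*\}$. We cannot add $a^*$, because $R$ forces $a$, and we cannot add $b^*$, by consistency. So $R+b+c\in\mathcal K$, and hence $R+c\in\mathcal K$.

Next apply (L2) to $R+b^*$ and $c$. As $b\le c$, the set $\{b^*,c\}$ is inconsistent. So $R+b^*+c^*\in\mathcal K$, and hence $R+c^*\in\mathcal K$. ∎

### 5.1. Case (a)

We break ties in $f$ by counting crossings, as Dunwoody and Krön do [11]. Let $g(u)$ be the number of elements of $S$ that cross $u$. Put $h(u)=(f(u),g(u))\in\mathbb R^2$, ordered lexicographically. Then $h(u)=h(u^*)$.

**Lemma 5.** *If $a,b\in S$ cross, then $h(a\vee b)+h(a\wedge b)<h(a)+h(b)$.*

*Proof.* As $f$ is submodular, it suffices to prove the strict inequality for $g$. We compare the contributions of each $x\in S$ to the two sides.

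If $x$ is nested with one of $a,b$, then $x$ or $x^*$ is comparable with that element. It therefore lies below $a\vee b$ or above $a\wedge b$. So $x$ crosses at most one of these two.

Now suppose that $x$ is nested with both $a$ and $b$. Then $x'\le a'$ and $x''\le b'$ for some $x',x''\in\{x,x^*\}$, $a'\in\{a,a^*\}$ and $b'\in\{b,b^*\}$. We have $x'=x''$, since otherwise $b'^*\le x'\le a'$ would make $a,b$ nested. Thus $x'$ lies below each of

$$a'\vee b',\qquad a'\vee b'^*,\qquad a'^*\vee b',\qquad (a'^*\vee b'^*)^*.$$

So $x$ crosses neither $a\vee b$ nor $a\wedge b$.

Hence no $x$ contributes more to the left side than to the right. The element $x=a$ contributes 0 to the left and 1 to the right. ∎

By Lemma 3 we may assume that every cell is split by an element of $S$. We construct a subsystem $T$ that splits every cell and has only unresolved crossings.

Order the inverse pairs $\{s,s^*\}$ of $S$ linearly so that $h$ is non-decreasing. For a cell $R$, let $p_R$ be the earliest pair that splits it. Select pairs by the following rule, for as long as possible:

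> Among the cells not split by any pair selected so far, take a cell $R$ for which $p_R$ is latest, and select $p_R$.

Let $T$ be the union of the selected pairs. Every cell is split by an element of $T$.

**Claim.** No crossing pair of elements of $T$ is resolved.

Suppose that $p_R=\{t,t^*\}$ was selected for $R$ after $p_{R'}=\{t',t'^*\}$ was selected for $R'$, and that $t,t'$ form a resolved crossing pair. By the selection rule, $t'$ does not split $R$. The cell $R$ was available when $R'$ was taken, so $p_R$ is earlier than $p_{R'}$. Hence $t$ does not split $R'$.

Choose the notation so that $R$ forces $t'$ and $R'$ forces $t$. Put

$$c=t'\vee t^*,\qquad c'=t\vee t'^*=(t'\wedge t^*)^*.$$

Lemma 5 gives $h(c)+h(c')<h(t)+h(t')$. So $h(c)<h(t)$ or $h(c')<h(t')$.

In the first case $f(c)\le f(t)$, so $t',t^*$ are joinable because the crossing is resolved. By Lemma 4, $c$ splits $R$. This contradicts the choice of $p_R$ as the earliest splitting pair. In the second case, the same argument shows that $c'$ splits $R'$, contradicting the choice of $p_{R'}$. This proves the claim.

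By the claim and hypothesis (a), $\operatorname{cr}(T)\le d$. Take a consistent orientation $O_0$ of $T$, and let $R$ be the cell given by Lemma 2. Some $t\in T$ splits $R$, and we may choose it outside $O_0$. Lemma 2 gives $t\in{\downarrow}R$. Then $R+t^*$ is inconsistent, although it lies in $\mathcal K$. This contradiction proves case (a). ∎

### 5.2. Case (b)

We use the following published result.

**Splinter Lemma** (Elbracht, Kneip and Teegen [6]). *Let $A_1,\dots,A_n$ be non-empty subsystems of a universe. Suppose that whenever $a\in A_i\setminus A_j$ and $b\in A_j\setminus A_i$ cross, one of $a\vee b$, $a\vee b^*$, $a^*\vee b$, $a^*\vee b^*$ lies in $A_i\cup A_j$. Then there are pairwise nested elements $a_i\in A_i$, $i=1,\dots,n$.*

In [6] this is applied to separations that distinguish profiles. We apply it to separations that split cells.

**Lemma 6.** *Let $T\subseteq S$ be $\mathcal F$-submodular, and let $R\in\mathcal K$ with $|R|\le d-1$. Then there is a cell $Q\supseteq R$ with $|Q|\le|R|+1$ that is split by no element of $T$.*

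*Proof.* Let $\mathcal Q$ consist of $R$ and all sets $R+a\in\mathcal K$ with $a\in T$. These are cells. For $Q\in\mathcal Q$, let $A_Q$ be the set of elements of $T$ that split $Q$. Suppose that every $A_Q$ is non-empty.

Let $t\in A_Q\setminus A_{Q'}$ and $t'\in A_{Q'}\setminus A_Q$ cross. Passing to inverses if necessary, we may assume that $Q$ forces $t'$ and $Q'$ forces $t$. One of the pairs $t',t^*$ and $t,t'^*$ is joinable with join in $T$. By Lemma 4, this join lies in $A_Q$ or in $A_{Q'}$, respectively. So the Splinter Lemma gives pairwise nested $t_Q\in A_Q$.

Let $a$ be maximal among all the $t_Q$ and $t_Q^*$. Since $a$ splits a superset of $R$, the set $Q_0=R+a$ lies in $\mathcal Q$. Some $t\in\{t_{Q_0},t_{Q_0}^*\}$ is comparable with $a$, and maximality gives $t\le a$. Then $Q_0+t^*$ is inconsistent, although $t$ splits $Q_0$. This is a contradiction. ∎

Let $S=T_1\cup\dots\cup T_d$ as in (b). Starting from $R=\emptyset$, apply Lemma 6 to $T_1,\dots,T_d$ in turn. By (L1), an element that does not split a cell splits no larger cell. We thus end with a cell split by no element of $S$, and Lemma 3 gives a tangle. ∎

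A submodular $S$ is $\mathcal F$-submodular whenever $\mathcal F\supseteq\mathcal P_S$. The systems $S_k$ are submodular because $|A\cap B|$ is an order function. So case (b) with $d=1$ gives the upper bound in Corollary C.

## 6. Sharpness

### 6.1. Theorem A

Let $\operatorname{cr}(S)=d\ge 1$, and let $T$ consist of $d$ pairwise crossing proper elements of $S$ and their inverses. Let $\mathcal F_T$ be the family of all $2^d$ orientations of $T$. Obtain $\mathcal F$ by adding $\{s^*\}$ for every small $s\in S$. There is no $\mathcal F$-tangle. Every $S$-graph has an edge, so we may assume $d\ge2$.

Let $H$ be a cusped $S$-graph over $\mathcal F$. No member of $\mathcal F$ contains a small element, so no label is small. If some edge had label $s^*$ with $s$ small, the labels in the opposite class at its end in $M$ would lie below $s$, and so would be small. Hence all labels lie in $T$, and $H$ is a $T$-graph over $\mathcal F_T$.

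As $T$ is an antichain, adding a least element $0$ and a greatest element $1=0^*$ makes it a universe. Its consistent sets are those containing neither $1$ nor an inverse pair.

The consistent sets of size at most $d$ form a local $\mathcal F_T$-tangle of order $d-1$. Conditions (L1) and (L2) are clear. For (L3), if $|R|\le d-1$ and $\sigma\in\mathcal F_T$, choose $s\in\sigma\setminus R$; then $R+s^*$ is consistent. By Theorem D, $H$ has tree-width at least $d$. ∎

### 6.2. Theorem B

Let $Y_1,\dots,Y_d$ be disjoint four-element sets. Let $Z_i$ consist of the non-empty proper subsets of $Y_i$, ordered by reverse inclusion, with $a^*=Y_i\setminus a$. Put

$$S=U=\{0,1\}\cup Z_1\cup\dots\cup Z_d,$$

where $0$ is least, $1=0^*$ is greatest, and elements of different $Z_i$ are incomparable. This is a universe whose only small element is $0$.

Two elements $a,b\in Z_i$ cross exactly when they are two-element sets meeting in one point. In that case $a\vee b=a\cap b$. Let $\mathcal F$ consist of:

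* the singleton $\{1\}$;
* the triples $\{a,b,(a\cap b)^*\}$ for all crossing $a,b$ in the same $Z_i$;
* the sets $\{\{y_1\},\dots,\{y_d\}\}$ with $y_i\in Y_i$ for all $i$.

Each $Z_i\cup\{0,1\}$ is $\mathcal F$-submodular, so (b) holds. With $f=0$, all crossings within each $Z_i$ are resolved, so (a) holds as well. The triples force a tangle to contain a one-element set from each $Z_i$, which the last sets forbid. Hence there is no tangle.

By Theorem D it remains to construct a local tangle of order $d$. For $R\subseteq U$, let $Y_i(R)$ be the intersection of the members of $R\cap Z_i$, taken to be $Y_i$ if there are none. Let $\mathcal K$ consist of the sets $R$ such that:

* $|R|\le d+1$ and $1\notin R$;
* $Y_i(R)\neq\emptyset$ for all $i$;
* for at least one $i$, the set $R$ contains no one-element member of $Z_i$.

These sets are consistent, $\emptyset\in\mathcal K$, and (L1) holds.

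Let $R\in\mathcal K$ with $|R|\le d$. Adding $0$ verifies (L2) for $u\in\{0,1\}$ and (L3) for $\{1\}$.

Call $i$ *critical* if $R$ contains a one-element member of $Z_j$ for every $j\ne i$. If $i$ is critical, then $R$ has at most one member in $Z_i$, and this is not a one-element set. Hence $|Y_i(R)|\ge2$. Moreover, for any $i$ and any $x\in Z_i$ that meets $Y_i(R)$, we have $R+x\in\mathcal K$ unless $i$ is critical and $|x|=1$.

For (L2) with $u\in Z_i$ we must add one of $u,u^*$. For (L3) with a triple in $Z_i$ we must add one of $a^*,b^*,a\cap b$. In either case the options cover $Y_i$, and at most one of them is a one-element set. Choose $y\in Y_i(R)$, outside that one-element set if $i$ is critical, and add an option containing $y$.

Finally, consider $\{\{y_1\},\dots,\{y_d\}\}$. Suppose $Y_i(R)=\{y_i\}$ for all $i$. Then $R$ has a member in each $Z_i$, and exactly one since $|R|\le d$. These members are all one-element sets, contrary to $R\in\mathcal K$. So $Y_i(R)\ne\{y_i\}$ for some $i$, and $R+\{y_i\}^*\in\mathcal K$. This completes the verification of (L3). ∎

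### 6.3. Blocks and profiles

Let $G$ be the 4-cycle and $k=3$. Any orientations of its two proper separations of order 2 have a join $(V,X)$ with $|X|=2$. A 3-profile would have to contain this join, which is forbidden. So $G$ has no 3-profile, and hence no 3-block.

As $\mathcal P_3\subseteq\mathcal B_3$, it suffices to rule out a cusped $S_3$-graph $H$ over $\mathcal B_3$ of tree-width 1. The underlying simple graph of such an $H$ is a tree; root it at a node. Since $H$ is cusped, parallel edges lie in the same class.

We show by induction from the leaves that every edge from a node to a child $m$ has a small label. Let $(A,B)$ be the label of such an edge. The opposite class at $m$ contains all the edges from $m$ to some child $n'$ of $m$. Their labels lie below $(B,A)$, so their second sides contain $A$. All other labels at $n'$ are small by induction, so their second sides equal $V$. As the label set of $n'$ lies in $\mathcal B_3$, we get $|A|\le2$.

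A vertex in $A\setminus B$ would have both its neighbours in $A$, giving $|A|\ge3$. So $B=V$, and $(A,B)$ is small.

In particular, all labels at the root have second side $V$. Their set is then not in $\mathcal B_3$, a contradiction. This completes the proof of Corollary C. ∎

## 7. Translation to the conventions of Diestel and Oum

**Prescribed separations.** In [1], orientations must extend a set $S^-\subseteq S$, and a leaf must have label $s^*$ with $s\in S^-$. Apply our results to $\mathcal F\cup\{\{s^*\}:s\in S^-\}$, and double the edge at each leaf whose label is not of this form. This preserves cuspedness and tree-width.

Our upper bounds therefore hold unchanged for cusped $S$-graphs over $\mathcal F$ rooted in $S^-$ whenever $S^-$ contains the small separations. This is the case in the applications in [1].

**Omitting the small singletons.** For separations of a set $V$, which is the setting of [1], the singletons added in normalising $\mathcal F$ can be avoided at a cost of 1 in tree-width.

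In the construction of a witness, an added singleton $\{s^*\}$ forms one whole side of an amalgamation. The labels amalgamated on the other side lie below $s$, so they are small. In particular, that side is not another added singleton. Skip all these amalgamations. This leaves a fragment over the original family whose loose ends all have small labels.

If it has loose ends, amalgamate all of them with all the loose ends of a second copy. This is permitted because $(A,V)\le(V,B)$ for all $A,B\subseteq V$. The one new vertex increases the tree-width by at most 1. Thus arbitrary $S^-$ and arbitrary families of non-empty sets are covered.

**Constructibility.** On underlying graphs, our recursion is (P1)–(P2) of [1]. A loose end stands for a pendant path of length two, and we admit the subdivided one-edge star, which the proof in [1] also uses. On labels we require only the inequality that defines an $S$-graph, and do not impose the further labelling conditions of (S2) in [1].
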